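\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Cauchy independent measures and weak type estimates]
{Cauchy independent measures and weak type estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Reznikov and Volberg for the
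Cauchy independence of extremal measures lying in separated discs. The proof
estimates the maximal Cauchy transform directly and makes no use of
super-additivity of analytic capacity. As a by-product of the method, we
obtain that super-additivity for discs centered on a line, with no separation
condition.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\eta$ is a complex measure with compact support in the
plane, and
$$
\cC_\ve\eta(z)=\int_{|\xi-z|>\ve}\frac{d\eta(\xi)}{\xi-z},\qquad
\cC_*\eta(z)=\sup_{\ve>0}|\cC_\ve\eta(z)|.
$$
For a positive measure $\sigma$, let $\|\cC_\sigma\|_\sigma$ be the supremum
over $\ve$ of the norms of the operators $f\mapsto\cC_\ve(f\sigma)$ in
$L^2(\sigma)$. As usual in this subject, positive measures are assumed to have
no atoms. A family $\{\mu_j\}$ of finite positive measures with compact
supports is {\it Cauchy independent} if $\|\cC_{\mu_j}\|_{\mu_j}\le1$ for all
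$j$, and $\|\cC_\mu\|_\mu<\infty$ for $\mu=\sum_j\mu_j$.

Discs $D(z,r)$ are open, and $\la D$ is the concentric dilate of $D$. A measure
$\sigma$ has {\it linear growth} with constant $c$ if $\sigma(D(z,r))\le cr$ for
all $z,r$. The letter $\gamma$ stands for {\it analytic capacity}; for a
non-compact set it is the supremum over compact subsets. Recall that
$\gamma(D(z,r))=r$.

\subsection{Two general facts about the Cauchy operator}

Besides the $5r$-covering lemma, we quote only the following two results.

\begin{known}\label{weak}
Let $\sigma$ be a positive Radon measure. Then $\|\cC_\sigma\|_\sigma<\infty$ if
and only if $\sigma$ has linear growth and, for some constant $A$,
\begin{equation}\label{W}
\sigma\{\cC_*\eta>t\}\le A\,\frac{\|\eta\|}{t}
\qquad\text{for all $\eta$ and all $t>0$.}
\end{equation}
In each direction the constants obtained depend only on the constants assumed.
\end{known}

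For the linear growth see \cite[Part III]{D2}. The rest is basic
non-homogeneous Calder\'on--Zygmund theory, see \cite{NTrV} and
\cite[Chapter 2]{To2}.

Let $\cA(F)$ be the class of positive measures $\nu$ with compact support in
$F$, with linear growth with constant $1$, and with $\|\cC_\nu\|_\nu\le1$.

\begin{known}[Tolsa \cite{To1}, see also \cite{To2}]\label{tolsa}
With absolute constants of comparison,
$\gamma(F)\asymp\sup\{\|\nu\|:\nu\in\cA(F)\}$.
\end{known}

Suppose that $\sigma$ is finite and $\|\cC_\sigma\|_\sigma\le C$. By Theorem
\ref{weak} there is $c=c(C)>0$ such that $c\,\sigma|F\in\cA(F)$ for all compact
$F$. Hence
\begin{equation}\label{easy}
\sigma(F)\le A(C)\,\gamma(F)\qquad\text{for every Borel set $F$.}
\end{equation}

\subsection{The criterion for Cauchy independence}

Our main purpose is a simple proof of the following theorem.

\begin{theorem}\label{main}
Let $\la>1$, and let $D_j$ be discs such that the $\la D_j$ are pairwise
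disjoint. Let $\mu_j$ be finite positive measures on compact sets
$E_j\subset D_j$, with
$$
\|\cC_{\mu_j}\|_{\mu_j}\le1,\qquad \gamma(E_j)\le a\|\mu_j\|.
$$
Put $\mu=\sum_j\mu_j$ and $E=\bigcup_jE_j$. The family $\{\mu_j\}$ is Cauchy
independent if and only if there is a constant $C_0$ such that
\begin{equation}\label{mainc}
\mu(B)\le C_0\,\gamma(B\cap E)\qquad\text{for every disc $B$.}
\end{equation}
In this case $\|\cC_\mu\|_\mu$ is bounded in terms of $\la$, $a$ and $C_0$ only.
\end{theorem}

\begin{remark}
The necessity of \eqref{mainc} is immediate: apply \eqref{easy} to the finite
partial sums of $\sum_j\mu_j$, which are restrictions of $\mu$, with
$F=B\cap E$. So only the sufficiency has to be proved.
\end{remark}

Since \eqref{easy} also gives $\mu_j(B)\le A\gamma(B\cap E_j)$, the other
independence theorem of \cite{RV} follows at once.

\begin{corollary}
In the setting of Theorem \ref{main}, suppose that
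$\sum_j\gamma(B\cap E_j)\le C\gamma(B\cap E)$ for every disc $B$. Then
$\{\mu_j\}$ is Cauchy independent.
\end{corollary}

Theorem \ref{main} is due to Reznikov and Volberg \cite{RV} for $\la=20$, and to
Eiderman, Reznikov and Volberg \cite{ERV} for all $\la>1$. Both papers rely on
Tolsa's theorem and on the weak type theory, and then proceed as follows. They
prove that $\gamma$ is super-additive for separated discs along a line or a
circle. They replace each $E_j$ by a system of crosses or circles, and carry
\eqref{mainc} over to these model sets by a case analysis. They apply to the
model the criterion of Nazarov and Volberg \cite{NV} for sets of finite length.
Finally, they return to $\mu$ by a comparison theorem of Nazarov, Tolsa and
Volberg \cite{NToV}.

None of these steps is needed here. We verify \eqref{W} for $\mu$ itself. The
main observation is that if $\cC_*\eta$ is small at {\it one point} of $E_j$,
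then it is small on all of $E_j$ outside an exceptional set, and these
exceptional sets have small total measure. Condition \eqref{mainc} supplies many
such points near every disc. This gives a local estimate (Section \ref{begin}),
and summing it over a Whitney covering ends the proof (Section \ref{finish}).

Several ingredients are borrowed. Lemma \ref{loc} is the standard kernel
estimate that lies behind Cotlar's inequality. The idea of taking an extremal
measure $\nu$ and bounding $\nu(E_j)$ by $\gamma(E_j)$ is already in \cite{RV}.
Section \ref{finish} is a variant of David's good lambda method \cite{D1,D2},
whose non-doubling form is due to Tolsa \cite[Theorem 2.22]{To2}. We prove this
variant in full; it needs no selection of doubling discs.

In Section \ref{super}, which plays no role in the proof of Theorem \ref{main},
the same method gives the super-additivity theorem of \cite{RV} in a stronger
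form. Whether the separation of the discs can be dropped there is the question
that closes \cite{RV}; it is raised again in \cite{ERV}.

\begin{theorem}\label{superth}
Let $D_j$ be pairwise disjoint discs centered on $\R$, and let $E_j\subset D_j$.
Then $\sum_j\gamma(E_j)\le A\,\gamma(\bigcup_jE_j)$ with an absolute constant
$A$.
\end{theorem}

\section{The maximal Cauchy transform at two nearby points}

We use the maximal function
$$
M\eta(y)=\sup_{r>0}\frac{|\eta|(D(y,r))}{r}.
$$
Closed discs give the same supremum. If $\sigma$ has linear growth with constant
$c$, then the $5r$-covering lemma yields
\begin{equation}\label{M}
\sigma\{M\eta>t\}\le 5c\,\frac{\|\eta\|}{t}.
\end{equation}

\begin{lemma}\label{loc}
Let $U$ be a Borel set with $D(y,r)\subset U\subset D(y,R)$, and let
$|x-y|\le R$. Then
$$
\cC_*\eta(y)\le \cC_*\eta(x)+\cC_*(\eta|U)(y)+\frac{7R}{r}\,M\eta(y).
$$
\end{lemma}

\begin{proof}
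Fix $\ve>0$ and put $\rho=\max(\ve,2R)$. The quantity
$\cC_\ve\eta(y)-\cC_\ve(\eta|U)(y)-\cC_\rho\eta(y)$ is the integral of
$(\xi-y)^{-1}d\eta(\xi)$ over a subset of $\{r\le|\xi-y|\le2R\}$. So its modulus
is at most $(2R/r)M\eta(y)$, and it remains to check that
$$
|\cC_\rho\eta(y)-\cC_\rho\eta(x)|\le5M\eta(y).
$$
The set $\{|\xi-y|\le2\rho\}$ contributes at most $2M\eta(y)$ to each of the two
integrals. Outside this set $|\xi-x|\ge\frac34|\xi-y|>\rho$, because
$|x-y|\le\rho/2$. So neither kernel is truncated there, and their difference
contributes at most
$$
\int_{|\xi-y|>2\rho}\frac{\rho\,d|\eta|(\xi)}{|\xi-y|^2}
\le\rho\int_{2\rho}^\infty\frac{2\,|\eta|(D(y,u))}{u^3}\,du\le M\eta(y).
$$
The lemma is proved.
\end{proof}

\section{Beginning the proof of Theorem \ref{main}: one disc}\label{begin}

In this section and the next we assume \eqref{mainc}. The constants
$A,A_1,A_2$ depend only on $\la,a,C_0$, and $A$ may change from line to line.
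By \eqref{mainc}, $\mu$ has linear growth with constant $C_0$, so \eqref{M}
applies to it. Let $r_j$ be the radius of $D_j$, and let $K=1+4/(\la-1)$.

\begin{lemma}\label{onedisc}
For every disc $B$, every $\eta$ and every $s>0$,
$$
\mu(B)\le A_1\Big(\mu\{y\in KB:\cC_*\eta(y)\le s\}+\frac{\|\eta\|}{s}\Big).
$$
\end{lemma}

\begin{proof}
If $B$ meets at most one of the sets $E_j$, this follows from \eqref{W} for
$\mu_j$. Suppose that $B$ meets at least two of them. Whenever $B$ meets $E_j$,
it then also meets $\C\setminus\la D_j$. Hence its diameter is at least
$(\la-1)r_j$, and so $E_j\subset KB$.

By \eqref{mainc} and Theorem \ref{tolsa}, there is $\nu\in\cA(B\cap E)$ with
$\mu(B)\le A\|\nu\|$. By \eqref{easy},
$$
\nu(E_j)\le A\gamma(E_j)\le Aa\|\mu_j\|.
$$
Call $j$ {\bf good} if $B\cap E_j$ contains a point $x_j$ with
$\cC_*\eta(x_j)\le s/3$. For all other $j$ the set $B\cap E_j$ lies in
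$\{\cC_*\eta>s/3\}$. Therefore \eqref{W} for $\nu$ gives
\begin{equation}\label{good}
\mu(B)\le A\|\nu\|\le A\sum_{j\text{ good}}\|\mu_j\|+A\,\frac{\|\eta\|}{s}.
\end{equation}

Let $j$ be good, let $y\in E_j$, and put $\eta_j=\eta|\la D_j$. We use Lemma
\ref{loc} with $x=x_j$, $U=\la D_j$, $r=(\la-1)r_j$ and $R=(\la+1)r_j$:
$$
\cC_*\eta(y)\le\frac s3+\cC_*\eta_j(y)+b\,M\eta(y),\qquad
b=7\,\frac{\la+1}{\la-1}.
$$
If $\cC_*\eta(y)>s$, then one of the last two terms exceeds $s/3$. Since
$E_j\subset KB$, it follows that
\begin{multline*}
\sum_{j\text{ good}}\|\mu_j\|\le\mu\{y\in KB:\cC_*\eta(y)\le s\}\\
+\sum_j\mu_j\{\cC_*\eta_j>s/3\}+\mu\{b\,M\eta>s/3\}.
\end{multline*}
The discs $\la D_j$ are disjoint, so $\sum_j\|\eta_j\|\le\|\eta\|$. Thus, by
\eqref{W} for the measures $\mu_j$ and by \eqref{M}, the second line is at most
$A\|\eta\|/s$. Together with \eqref{good}, this proves the lemma.
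\end{proof}

\section{Finishing the proof of Theorem \ref{main}: summing over discs}
\label{finish}

By Theorem \ref{weak}, it suffices to prove \eqref{W} for $\mu$. Fix $\eta$,
supported in $D(0,R_0)$, and put
$$
\Omega_t=\{\cC_*\eta>t\},\qquad \vf(t)=t\,\mu(\Omega_t).
$$
The set $\Omega_t$ is open. Indeed, $\cC_\ve\eta(z)$ is right continuous in
$\ve$, so in the definition of $\cC_*\eta(z)$ we may keep only those $\ve$ for
which $|\eta|(\partial D(z,\ve))=0$, and for these $\cC_\ve\eta$ is continuous
at $z$. Also $\Omega_t\subset D(0,R_0+\|\eta\|/t)$, whence
\begin{equation}\label{apriori}
\vf(t)\le C_0(R_0t+\|\eta\|).
\end{equation}

Fix $t,s>0$ and let $d(z)=\dist(z,\C\setminus\Omega_t)$. By the $5r$-covering
lemma, $\Omega_t$ is covered by discs
$$
B_i=D\Big(z_i,\frac{d_i}{4K}\Big),\qquad z_i\in\Omega_t,\quad d_i=d(z_i),
$$
such that the $\frac15B_i$ are disjoint. The discs
$U_i=D(z_i,d_i/2)\subset\Omega_t$ have bounded overlap. Indeed, if $z\in U_i$,
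then $\frac23d(z)\le d_i\le2d(z)$, so $\frac15B_i$ lies in $D(z,2d(z))$ and has
radius at least $d(z)/(30K)$. Comparing areas, we see that this happens for at
most $N=(60K)^2$ indices $i$.

Let $y\in KB_i$. We use Lemma \ref{loc} with $U=U_i$, $r=d_i/4$, $R=5d_i/4$, and
with $x$ a point of $\C\setminus\Omega_t$ nearest to $z_i$:
$$
\cC_*\eta(y)\le t+\cC_*(\eta|U_i)(y)+35M\eta(y).
$$
Hence the set $\{y\in KB_i:\cC_*(\eta|U_i)(y)\le s\}$ is contained in
$U_i\cap H$, where
$$
H=(\Omega_t\setminus\Omega_{t+2s})\cup\{35M\eta>s\}.
$$
Apply Lemma \ref{onedisc} to $B_i$ and $\eta|U_i$, sum over $i$, and use
\eqref{M}:
$$
\mu(\Omega_t)\le A_1N\Big(\mu(H)+\frac{\|\eta\|}{s}\Big)
\le A_2\Big(\mu(\Omega_t)-\mu(\Omega_{t+2s})+\frac{\|\eta\|}{s}\Big),
$$
where we may take $A_2>1$. With $\theta=1/A_2$ this reads
$$
\mu(\Omega_{t+2s})\le(1-\theta)\,\mu(\Omega_t)+\frac{\|\eta\|}{s}.
$$
Now choose $s=\theta t/2$ and multiply by $(1+\theta)t$. We get
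$$
\vf\big((1+\theta)t\big)\le(1-\theta^2)\,\vf(t)+\frac{4\|\eta\|}{\theta}
\qquad\text{for all }t>0.
$$
For any $T>0$ the number $S=\sup_{0<t\le T}\vf(t)$ is finite by
\eqref{apriori}, and it satisfies $S\le(1-\theta^2)S+4\|\eta\|/\theta$. Thus
$\vf(t)\le4\theta^{-3}\|\eta\|$ for all $t>0$. This is \eqref{W} for $\mu$, and
Theorem \ref{main} is proved. \qed

\section{The question on super-additivity: proof of Theorem \ref{superth}}
\label{super}

In this section all constants are absolute. The points where $\cC_*\eta$ is
small will now be found on the real line.

We may assume that the family is finite and the $E_j$ are compact. By Theorem
\ref{tolsa}, choose $\mu_j\in\cA(E_j)$ with $\gamma(E_j)\le A\|\mu_j\|$, and put
$\mu=\sum_j\mu_j$. By \eqref{easy} and Theorem \ref{weak}, it is enough to show
that $\mu$ has linear growth and satisfies \eqref{W}.

Let $r_j$ be the radius of $D_j$, so that $\|\mu_j\|\le r_j$. The projection of
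$D_j$ onto $\R$ is $I_j=D_j\cap\R$, and these intervals are disjoint. Let $B$ be
a disc of radius $r$. Among the $I_j$ that meet the projection of $B$, all but at
most two are contained in it, and for those contained in it $\sum r_j\le r$.
Hence $\mu(B)\le3r$.

Fix $\eta$ and $s>0$. Theorem \ref{weak} applies to Lebesgue measure on $\R$,
because the truncated Hilbert transforms are uniformly bounded in $L^2$. So the
open subset $\{x\in\R:\cC_*\eta(x)>s\}$ of $\R$ has length at most
$A\|\eta\|/s$. Let $W$ be the union of the discs having its components as
diameters. Then $\mu(W)\le A\|\eta\|/s$.

Next, put
$$
V_j=\{z:\ 0<|\Im z|<2r_j,\ \ \dist(\Re z,I_j)\le|\Im z|\}.
$$
If $z\in V_j$ and $v=|\Im z|$, then $I_j$ covers at least a quarter of
$[\Re z-2v,\Re z+2v]$. So no point belongs to more than four of the sets $V_j$.
We claim that
\begin{equation}\label{line}
\cC_*\eta(y)\le s+2\,\cC_*(\eta|V_j)(y)+28M\eta(y),\qquad y\in D_j\setminus W.
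\end{equation}
For real $y$ this is clear. Let $h=|\Im y|>0$. Since $y\notin W$, the segment
$[\Re y-h,\Re y+h]$ contains a point $x$ with $\cC_*\eta(x)\le s$. The set
$U=\{\xi:|\xi-y|\le h/2\}$ lies in $V_j$. Therefore
$$
\cC_\ve(\eta|U)(y)=\cC_\ve(\eta|V_j)(y)-\cC_{\max(\ve,h/2)}(\eta|V_j)(y),
$$
and $\cC_*(\eta|U)(y)\le2\,\cC_*(\eta|V_j)(y)$. Now Lemma \ref{loc} with $r=h/2$
and $R=2h$ gives \eqref{line}.

It follows from \eqref{line} that
$$
\mu\{\cC_*\eta>3s\}\le\mu(W)+\sum_j\mu_j\{2\,\cC_*(\eta|V_j)>s\}
+\mu\{28M\eta>s\}.
$$
By \eqref{W} for the measures $\mu_j$, the bounded overlap of the $V_j$, and
\eqref{M}, the right side is at most $A\|\eta\|/s$. Theorem \ref{superth} is
proved. \qed

\end{document}
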